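\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\HM}{{\mathbb H}}
\newcommand{\BM}{{\mathbb B}}
\newcommand{\cerc}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\Isom}{\operatorname{Isom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Complex hyperbolic fillings inside $\CM^2$]{Complex hyperbolic fillings
of Seifert 3-manifolds inside $\CM^2$ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
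We show that the quotient of the complex ball by a closed surface group can be a
bounded domain in $\CM^2$, with a spherical CR Seifert manifold as its boundary.
More generally, we find all closed surfaces that carry a hyperbolic metric whose
Grauert tube of a prescribed, arbitrarily large, radius embeds in $\CM^2$. As an
application, we determine which of Cartan's homogeneous CR 3-manifolds are local
models of compact hypersurfaces in $\CM^2$.
\end{abstract}
\maketitle

\section{Introduction.}

The $\mu$-invariant of Burns and Epstein \cite{BE88,BE90} and the
$\nu$-invariant of Biquard and Herzlich \cite{BH1} give obstructions to filling
a compact spherical CR 3-manifold by a complex hyperbolic surface. In
\cite{BH2} these obstructions are made explicit for circle invariant structures
on Seifert manifolds. The most concrete fillings are those that lie in Euclidean
space: a bounded domain in $\CM^2$ with real analytic spherical boundary is
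always a quotient of the ball \cite[Theorem A.2]{NS}. Examples, however, are
scarce. Burns and Shnider \cite{BS} found some with boundary
$\cerc^1\times\cerc^2$ in 1976, and to our knowledge none has been found whose
fundamental group is not free. The manifolds of \cite{BH2} provide nothing but
the sphere, since their Stein fillings are cones, singular at the vertex in all
other cases. In this paper we construct compact spherical hypersurfaces in
$\CM^2$ that are Seifert manifolds with hyperbolic base.

\medskip

Their fillings belong to a one-parameter family of complex surfaces, which we
treat all at once. Let $\HM$ be the upper half-plane, with its distance $d$ of
curvature $-1$, and let $\HM^-$ be the lower half-plane. For
$0<r\leqslant\infty$ put
\[ T_r=\{(z,w)\in\HM\times\HM^- :\ d(z,\bar w)<r\}. \]
This domain contains $\HM$ as the totally real surface $w=\bar z$. Every isometry
$\gamma$ of $\HM$ extends holomorphically to $T_r$. It sends the pair
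$(z,\bar w)$ to $(\gamma z,\gamma\bar w)$ if it preserves the orientation, and to
$(\gamma\bar w,\gamma z)$ if it does not. For a hyperbolic surface
$N=\HM/\Gamma$, orientable or not, the quotient $T_r(N)=T_r/\Gamma$ is the
\emph{Grauert tube} of $N$ \cite{GS,LS}, and we call $r$ its radius. If $N$ is
closed and $r$ is finite, its boundary is a strictly pseudoconvex, locally
homogeneous CR manifold, diffeomorphic to the unit tangent bundle of $N$. The
radius $r_0$ given by $\cosh r_0=3$ is special: $T_{r_0}$ is the complex ball, and
$\Gamma$ acts on it as a real Fuchsian group. We prove:

\begin{theo}\label{main}
Let $N$ be a closed connected surface with $\chi(N)<0$, and let $0<r<\infty$. The
following conditions are equivalent.
\begin{enumerate}
\item[(i)] For some hyperbolic metric on $N$, a neighbourhood of the closure of
$T_r(N)$ embeds holomorphically in $\CM^2$.
\item[(ii)] The surface $N$ is non-orientable and $\chi(N)$ is divisible by $4$.
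\end{enumerate}
\end{theo}

Condition (ii) is the classical condition for $N$ to have a totally real
embedding in $\CM^2$, see \cite{Fo,Gi}. Complexifying a real analytic one embeds
a tube of some small, uncontrolled radius. The content of the theorem is that no
further obstruction appears as the radius grows, and in particular none before it
reaches $r_0$.

\medskip

The first application concerns complex hyperbolic fillings.

\begin{cor}\label{cor:ball}
Let $N$ be the closed non-orientable surface with $\chi(N)=-4k$, $k\geqslant1$.
For every $n\geqslant2$ there is a bounded domain $\Omega\subset\CM^n$, with real
analytic spherical boundary, which is the quotient of the ball $\BM^n$ by a group
isomorphic to $\pi_1(N)$. For $n=2$, its boundary is diffeomorphic to the unit
tangent bundle of $N$.
\end{cor}

The Cheng--Yau metric \cite{CY} of these domains is thus complex hyperbolic. For
$n=2$ they realize equality in the Miyaoka--Yau inequalities of \cite{BE90,BH1},
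and $\nu(\partial\Omega)=-\chi(\bar\Omega)+3\tau(\bar\Omega)=4k$. Their Seifert
fibres are tangent to the contact distribution, whereas those of \cite{BH2} are
transverse to it.

\medskip

The second application uses all radii. Call a real analytic hypersurface
\emph{locally homogeneous} if its germs at any two points are biholomorphically
equivalent. Cartan \cite{Ca} listed the possible germs in $\CM^2$. We can now say
which of them belong to compact hypersurfaces.

\begin{cor}\label{cor:hom}
The local models of compact, connected, locally homogeneous real analytic
hypersurfaces in $\CM^2$ are exactly
\begin{gather}
(\Im x)^2+(\Im y)^2=1, \label{eq:flat}\\
1-|x|^2-|y|^2=c\,|1-x^2-y^2|,\qquad x^2+y^2\neq1,\qquad -1<c<1, \label{eq:cartan}
\end{gather}
the value $c=0$ giving the sphere. If such a hypersurface is not spherical, the
domain it bounds is biholomorphic to a Grauert tube over a flat torus, a flat
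Klein bottle, or a non-orientable hyperbolic surface with Euler characteristic
divisible by $4$. All these topological types occur.
\end{cor}

The flat tori were used by Ebenfelt, Son and Zaitsev \cite{ESZ} as the first
compact hypersurfaces in $\CM^2$ without umbilical points. Ebenfelt \cite{Eb}
discusses the other tubes of constant curvature, together with the topological
obstruction to embedding them. The closest result to Theorem~\ref{main} that we
know lies one dimension higher. After partial results of Isaev \cite{Is}, Fang
\cite{Fa} embedded the boundaries of all tubes over the round 3-sphere in $\CM^3$
by explicit entire maps, which completed the classification of Morimoto and
Nagano.

Our maps are not explicit. We start with a punctured hyperelliptic curve
$S\subset\CM^2$. Its tube, of any radius, lies in a trivial line bundle over $S$,
and can therefore be squeezed into a thin neighbourhood of $S$. We then open the
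cusps of $S$ and join them in pairs. Each junction is made by an explicit
holomorphic embedding of the tube over a hyperbolic cylinder, which folds the
cylinder so that both of its ends leave in the same direction. This folding
reverses the orientation of the surface. The resulting embedding is only almost
holomorphic, and it is corrected by an estimate that stays uniform as the
surface degenerates. Topologically, the picture recalls the Lagrangian surfaces of
Givental \cite{Gi} and their tropical description by Mikhalkin \cite{Mi}.

The metrics obtained in this way depend on $r$ and have short closed geodesics.
We do not know whether Theorem~\ref{main} holds for every hyperbolic metric on
$N$, and we do not classify all compact spherical hypersurfaces in $\CM^2$.

\medskip

Section~\ref{sec:corr} contains the uniform estimate, and Section~\ref{sec:constr}
the construction and the proof of Theorem~\ref{main}. Section~\ref{sec:cor}
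identifies the ball among the tubes and proves the two corollaries.

\section{Correction of almost holomorphic embeddings}\label{sec:corr}

Let $J_0$ be the complex structure of $T_\infty=\HM\times\HM^-$. Norms and
covariant derivatives refer to the product of the Poincar\'e metrics. The group
$\Isom(\HM)$ acts isometrically and properly on $T_\infty$, and cocompactly on
each $\overline{T_r}$ with $r<\infty$. It commutes with the map
$\pi:T_\infty\to\HM$ that sends $(z,w)$ to the midpoint of $z$ and $\bar w$. The
tubes are the sublevel sets of the invariant function
\[ \varphi=\log\cosh^2\frac{d(z,\bar w)}2=\log\frac{|z-w|^2}{-4\Im z\,\Im w}, \]
and $i\partial\db\varphi$ is a constant positive multiple of the K\"ahler form.

We also use the hyperboloid model. Let $q(v)=v_0^2-v_1^2-v_2^2$ on $\CM^3$. The
map
\begin{equation}\label{eq:v}
v(z,w)=\frac{i}{z-w}\,(1+zw,\ 1-zw,\ z+w)
\end{equation}
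is a biholomorphism from the complement of the diagonal in $\CM P^1\times\CM P^1$
onto the quadric $\mathcal Q=\{q=1\}$. On $\HM$ it is the usual isometry onto a
sheet of the real hyperboloid. By analytic continuation, it is equivariant for the
linear action of $\Isom(\HM)=O^+(2,1)$ on $\CM^3$.

Let $N=\HM/\Gamma$ be a complete hyperbolic surface, and let $\Gamma^+\subset\Gamma$
be the orientation preserving subgroup. We measure collapsing by the
$\Gamma$-invariant function
\[ \iota(o)=\min\Big(1,\ \inf_{\gamma\in\Gamma^+\setminus\{1\}}
\sinh\frac{d(o,\gamma o)}2\Big). \]
For hyperbolic $\gamma$, the term in the infimum is proportional to the hyperbolic
cosine of the distance to the axis. For parabolic $\gamma$, it is the exponential
of a Busemann function. Hence \emph{$\log\iota$ is $1$-Lipschitz}. On tubes we
write $\iota$ for $\iota\circ\pi$.

\begin{defi}
A smooth open embedding $F:T_R(N)\to\CM^2$ is \emph{$\eps$-holomorphic} if the
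complex structure $J$ pulled back from $\CM^2$ satisfies
\[ |\nabla^j(J-J_0)|\leqslant\eps\,\iota\qquad\text{for }0\leqslant j\leqslant4. \]
\end{defi}

For a fixed surface, the next statement is an instance of the stability of
strictly pseudoconvex domains \cite{Ha}. We need it with a constant that does not
depend on the injectivity radius. The proof follows the classical scheme of
correcting an embedding in a vector space and then retracting, applied here to the
equivariant embedding \eqref{eq:v}.

\begin{prop}\label{prop:corr}
For $0<r<R<\infty$ and $A>0$ there is $\eps>0$ with the following property. If $N$
is a closed hyperbolic surface of area at most $A$, and $T_R(N)$ has an
$\eps$-holomorphic embedding in $\CM^2$, then $T_r(N)$ has a holomorphic embedding
in $\CM^2$.
\end{prop}

\begin{proof}
Let $F$ be the given embedding and $J$ its complex structure. Fix
$r<r_1<r_2<r_3<R$. All constants below depend only on these radii and on $A$.

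For small $\eps$, the form $\omega=i\partial_J\db_J\varphi$ is a K\"ahler form for
$J$, at distance at most $C\eps$ from $i\partial\db\varphi$ in the $C^3$ norm. Its
curvature is therefore bounded. The relatively compact sublevel set $D=T_{r_3}(N)$
of $\varphi$ is Stein for $J$.

The bundle $E=(T_R\times\CM^3)/\Gamma$ is flat, so it is holomorphic for both $J_0$
and $J$. Give it the Hermitian metric induced by a fixed $\Isom(\HM)$-invariant
metric on the bundle $T_\infty\times\CM^3$. By cocompactness, its Chern curvature
for $J$ is bounded. The map $v$ is a $J_0$-holomorphic section of $E$ with bounded
derivatives. Hence $\db_Jv$ and its first two derivatives are bounded by
$C\eps\iota$.

Convolve $2\log\iota$ on $\HM$ with a fixed smooth radial kernel of compact support
and integral one, and pull the result back by $\pi$. As $\log\iota$ is
$1$-Lipschitz, this gives a smooth function $\psi$ on $T_R(N)$ with
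\[ |\psi-2\log\iota|+|\nabla\psi|+|\nabla^2\psi|\leqslant C. \]
Let $K$ be the canonical bundle of $J$. For a large constant $B$, the bundle
$E\otimes K^{-1}$, with its metric multiplied by $e^{-B\varphi-\psi}$, has
curvature at least $\omega\otimes\mathrm{Id}$ in the sense of Nakano. On a Stein
manifold, this condition implies that every $\db$-closed $E$-valued $(0,1)$-form in
the weighted $L^2$ space has a primitive of no larger norm
\cite[Chapter VIII, Theorem 6.1]{De}. Since $\varphi$ is bounded, we obtain a smooth
section $\xi$ of $E$ on $D$ with
\begin{equation}\label{eq:L2}
\db_J\xi=\db_Jv,\qquad
\int_D|\xi|^2\iota^{-2}\leqslant C\int_D|\db_Jv|^2\iota^{-2}\leqslant C\eps^2 .
\end{equation}

Lift $\xi$ to $T_{r_3}$. Let $U\subset T_{r_3}$ be a ball of fixed small radius
centred at a point $m\in T_{r_2}$. If $\gamma U$ meets $U$, then $\gamma$ moves
$\pi(m)$ by a bounded distance. The $\Gamma$-orbit of $\pi(m)$ is a union of at
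most two $\iota(m)$-separated sets, so at most $C\iota(m)^{-2}$ elements $\gamma$
have this property. This number bounds the multiplicity of the projection $U\to D$.
Moreover $\iota$ is comparable to $\iota(m)$ on $U$. Therefore \eqref{eq:L2} gives
$\int_U|\xi|^2\leqslant C\eps^2$. Move $m$ into a fixed compact set by an isometry
and apply interior elliptic estimates to the equation $\db_J\xi=\db_Jv$. We find
\[ \|\xi\|_{C^1(T_{r_2})}\leqslant C\eps. \]

In particular $|q(v-\xi)-1|\leqslant C\eps$ on $T_{r_2}$, and we can define
\[ \Psi=v^{-1}\circ\frac{v-\xi}{\sqrt{q(v-\xi)}}\ :\ (T_{r_2},J)\longrightarrow
(T_\infty,J_0). \]
This map is holomorphic and $\Gamma$-equivariant, and it is uniformly $C\eps$-close
to the identity in the $C^1$ norm. For small $\eps$, it is thus an embedding on
every ball of a fixed small radius centred in $T_{r_1}$, and the image of such a
ball contains its centre. Two points with the same image are at distance at most
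$2C\eps$. It follows that $\Psi$ is injective on $T_{r_1}$ and that
$\Psi(T_{r_1})\supset T_r$. Its inverse descends to a holomorphic embedding
$(T_r(N),J_0)\to(T_R(N),J)$, which we compose with $F$.
\end{proof}

\section{Construction of the embedding}\label{sec:constr}

We begin with a surface that has cusps. Fix $k\geqslant1$, and polynomials $P$ of
degree $2k$ and $L$ of degree $k+1$ such that $PL$ has simple roots. The curve
\[ S=\{(x,y)\in\CM^2:\ y^2=P(x),\ L(x)\neq0\} \]
is smooth and connected, with $\chi(S)=-4k$. It has two punctures over each of the
points $x_1,\dots,x_{k+2}$, which are the roots of $L$ and $\infty$. Give $S$ its
complete hyperbolic metric. The involution $(x,y)\mapsto(x,-y)$ is an isometry that
exchanges the two cusps over each $x_j$. We label these cusps $+$ and $-$.

Each cusp has a standard coordinate $z\in\{\Im z>1\}/\ZM$, and these neighbourhoods
have disjoint closures \cite[Chapter 4]{Bu}. We choose the coordinates to be
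invariant under the involution. Then $x$ maps both cusps over $x_j$
biholomorphically onto the same punctured neighbourhood $U_j$ of $x_j$. The
coordinate $z$ descends to a coordinate $Z$ on $U_j$, and $\zeta=e^{2\pi iZ}$ is a
holomorphic coordinate centred at $x_j$.

The projection $(z,w)\mapsto z$ induces a holomorphic map $s:T_R(S)\to S$, through
which we regard $x$ and $y$ as functions on the tube. Over a cusp, the tube is
$\{(z,w)\in T_R:\Im z>1\}/\ZM$. There we call $\Im z$ the \emph{height} and we set
\[ p=\frac i{z-w},\qquad\text{so that}\quad\Re p>0,\quad|p|\leqslant\frac1{\Im z}. \]
Points outside the cusps are given height $1$.

\begin{prop}\label{prop:cusp}
Let $R<\infty$ and $\eps>0$. There exist a neighbourhood $V\subset\CM$ of $[-1,1]$,
disjoint open sets $W_1,\dots,W_{k+2}\subset\CM^2$ with biholomorphisms
\[ (Z,u):W_j\longrightarrow(\{\Im Z>1\}/\ZM)\times V, \]
a number $h_0>1$, and an $\eps$-holomorphic embedding $F:T_R(S)\to\CM^2$ such that:
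\begin{enumerate}
\item[(a)] over the cusp $\pm$ above $x_j$, at heights at least $h_0$, the map $F$
takes values in $W_j$ and is given by $(Z,u)=(z,\pm(1+p))$;
\item[(b)] any point mapped into $W_j$ lies over a cusp above $x_j$, and its height
is the value of $\Im Z$ at its image.
\end{enumerate}
\end{prop}

\begin{proof}
We first embed the tube in $S\times\CM$, using the familiar fact that $dz/(z-w)$
transforms like a connection. The form $dx/y$ has no zeros on $S$. Write its lift
to $\HM$ as $g(z)\,dz$, and put
\[ f=\frac{L(x)}{g(z)}\Big(\frac1{z-w}+\frac{g'(z)}{2g(z)}\Big). \]
For a deck transformation $\gamma$ we have $g(\gamma z)\gamma'(z)=g(z)$ and
\[ \frac{\gamma'(z)}{\gamma z-\gamma w}=\frac1{z-w}+\frac{\gamma''(z)}{2\gamma'(z)}. \]
So $f$ is a holomorphic function on $T_\infty(S)$. It is injective in $w$ for fixed
$z$, hence $(s,f):T_\infty(S)\to S\times\CM$ is a holomorphic embedding.

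Over a cusp, $L/(gP)=L/(y\,dx/dz)$ is a meromorphic function of $\zeta$. The orders
of $L$, $y$ and $dx/dz$ at $\zeta=0$ are $1,0,1$ if $x_j$ is finite, and
$-k-1,-k,-1$ if $x_j=\infty$. In both cases the quotient has order zero; this is
what dictates the degrees of $P$ and $L$. Since $g'/g$ is holomorphic at $\zeta=0$,
we obtain
\begin{equation}\label{eq:f}
f/P=\pm\big(\lambda_1(\zeta)\,p+\lambda_0(\zeta)\big)
\end{equation}
over the cusp $\pm$, with $\lambda_0,\lambda_1$ holomorphic at $0$ and
$\lambda_1(0)\neq0$.

Next we squeeze the tube towards $S$. Let $\Delta$ be a union of small discs about
the roots of $P$. We take their closures disjoint from each other, from the $U_j$
and from the roots of $L$, with $P$ injective near each of them. By \eqref{eq:f},
$f/P$ is bounded on the part of $T_R(S)$ where $x\notin\Delta$. Let $\rho$ be a
smooth function on $\CM$ that vanishes near the roots of $P$, with $1-\rho$
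compactly supported in $\Delta$. For small $\delta>0$ define $F_\delta=(x',y')$ by
\[ y'=y\sqrt{1+\delta\rho(x)f/P(x)},\qquad P(x')=P(x)-\delta\,(1-\rho(x))f. \]
Here $x'=x$ if $x\notin\Delta$, and otherwise $x'$ is the solution in the same disc
as $x$. These formulas give
\[ y'^2-P(x')=\delta f . \]

Where $x\notin\Delta$, the map $F_\delta$ is holomorphic, and it is injective
because $(x',y')$ determines $x$, $f$ and $y$ in turn. Over a disc of $\Delta$, the
functions $(y,\,y^2-P(x))$ are holomorphic coordinates on $\CM^2$, in which
$F_\delta=(y',\delta f)$. Dividing the second component by $\delta$ changes neither
injectivity nor the induced complex structure. As $\delta\to0$, the map $(y',f)$
converges smoothly to the holomorphic embedding $(y,f)$ on the compact closure of
this part of the tube. So $F_\delta$ is an $\eps$-holomorphic embedding for small
$\delta$. We fix such a $\delta$.

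It remains to normalize the map in the cusps. Let $y_j(x)$ be the value of $y$ on
the cusp $+$ over $x\in U_j$, and use the coordinates $(Z,\eta)$, $\eta=y/y_j(x)$,
on $U_j\times\CM$. By \eqref{eq:f}, over the cusp $\pm$ we have
$F_\delta=(z,\eta_\pm(\zeta,p))$, where
\[ \eta_\pm(\zeta,p)=\pm\sqrt{1\pm\delta\big(\lambda_1(\zeta)p+\lambda_0(\zeta)\big)}. \]
The two points $\eta_\pm(0,0)$ are distinct, and $\partial_p\eta_\pm(0,0)\neq0$.
There is therefore a smooth embedded arc $\theta:[-1,1]\to\CM$ whose $2$-jets at
the endpoints are given by
\[ \theta(\pm(1+p))=\eta_\pm(0,p)+O(p^3). \]
By $C^2$ approximation followed by Hermite interpolation, we may take $\theta$ to
be a polynomial. It is then injective on a neighbourhood $V$ of $[-1,1]$ in $\CM$,
which we choose to be the same for all $j$. Put
\[ W_j=\{x\in U_j,\ \eta\in\theta(V)\},\qquad u=\theta^{-1}(\eta). \]
At large heights $F_\delta$ takes values in $W_j$ and reads
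\[ Z=z,\qquad u=\pm\big(1+p+e_\pm(\zeta,p)\big), \]
where $e_\pm$ is holomorphic near $(0,0)$ and $e_\pm=O(|\zeta|+|p|^3)$.

Let $\rho_0$ be a smooth function with values in $[0,1]$, equal to $1$ on
$(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Define $F$ by replacing $e_\pm$
with $\rho_0(\Im z/h_0)\,e_\pm$, for $h_0$ large. Properties (a) and (b) then hold.
The map $F$ is still an embedding, because $Z$ is unchanged, $\partial_pe_\pm$ is
small, and $u$ stays near $+1$ or $-1$ according to the cusp.

The only new error lies at heights between $h_0/2$ and $h_0$. There the metric is
uniformly comparable, with all derivatives, to the Euclidean metric in the local
coordinates $(z/h_0,\,h_0p)$. The new complex structure has the holomorphic
coordinates $(z/h_0,\,h_0p+h_0\rho_0e_\pm)$. Since $\zeta$ is exponentially small
and $|p|\leqslant2/h_0$, the term $h_0\rho_0e_\pm$ is $O(h_0^{-2})$ in the $C^5$
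norm. On the other hand, the Lipschitz bound on $\log\iota$ gives
$\iota\geqslant c/h_0$ there, with $c>0$ independent of $h_0$. So $F$ is
$\eps$-holomorphic for large $h_0$.
\end{proof}

We now turn to the fold. Let $C_\ell$ be the quotient of $\HM$ by
$z\mapsto e^\ell z$. Using principal logarithms, set
\[ (z_+,w_+)=\tfrac1\ell(\log z,\ \log w),\qquad
   (z_-,w_-)=\tfrac1\ell(\log(-w),\ \log(-z)). \]
These are two systems of holomorphic coordinates on $T_\infty(C_\ell)$, defined
modulo $(1,1)$. They are exchanged by the involution $(z,w)\mapsto(-w,-z)$, which
is induced by the reflection of $C_\ell$ in its closed geodesic. On $C_\ell$ itself,
$z_+$ and $z_-$ define opposite orientations and agree along the geodesic. In
either of them the metric is
\begin{equation}\label{eq:collar}
\frac{\ell\,|dz_\pm|}{\sin(\ell\Im z_\pm)},
\end{equation}
which tends to the metric of a cusp as $\ell\to0$. On $T_\infty(C_\ell)$ we define
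the height as
\[ m=\min(\Im z_+,\Im z_-), \]
and we write $p_\pm=i/(z_\pm-w_\pm)$.

\begin{prop}\label{prop:fold}
Let $R<\infty$, and let $V$ be a neighbourhood of $[-1,1]$ in $\CM$. There exist a
number $h_1$ and, for every $\ell>0$, a holomorphic embedding
\[ (Z_\ell,u_\ell):T_\infty(C_\ell)\longrightarrow(\CM/\ZM)\times\CM \]
such that:
\begin{enumerate}
\item[(a)] $\Im Z_\ell\geqslant m$ on $T_R(C_\ell)$;
\item[(b)] $u_\ell\in V$ wherever $m\geqslant h_1$;
\item[(c)] as $\ell\to0$, the map $(Z_\ell,u_\ell)$, written in the coordinates
$(z_\pm,w_\pm)$, converges to $(z_\pm,\pm(1+p_\pm))$ locally uniformly on
$\HM\times\HM^-$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=\log z$, $b=\log w$ and $t=(a-b)/2i$. Write $\alpha=\Im a$ and
$\beta=-\Im b$. Both lie in $(0,\pi)$, and
\[ \vartheta:=\Re t=\frac{\alpha+\beta}2,\qquad \ell m=\min(\alpha,\pi-\beta). \]
The function $\sigma=\log\cot(t/2)$ maps the strip $0<\Re t<\pi$ biholomorphically
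onto the strip $|\Im\sigma|<\pi/2$, and $\sinh\sigma=\cot t$. Also $\Re\sin t>0$, so
the powers of $\sin t$ are well defined. For a small $\kappa\in(0,\frac12]$ and a
large $M$, both independent of $\ell$, set
\begin{equation}\label{eq:fold}
\begin{aligned}
Z_\ell&=\frac1\ell\Big(\frac{a+b}2+i\sin t+iM(\sin t)^{1+\kappa}\Big),\\
u_\ell&=\frac\ell2\sinh\sigma+\tanh(\kappa\sigma).
\end{aligned}
\end{equation}
The deck transformation adds $\ell$ to $a$ and $b$, so it adds $1$ to $Z_\ell$ and
fixes $u_\ell$. The reflection sends $(a,b)$ to $(b+i\pi,a-i\pi)$, hence $t$ to
$\pi-t$ and $\sigma$ to $-\sigma$. It fixes $Z_\ell$ and changes the sign of
$u_\ell$.

On the strip $|\Im\sigma|<\pi/2$ we have $\Re\cosh\sigma>0$ and
$|\arg\cosh(\kappa\sigma)|<\pi/4$. Hence
\[ \frac{du_\ell}{d\sigma}=\frac\ell2\cosh\sigma+\frac\kappa{\cosh^2(\kappa\sigma)} \]
has positive real part. The strip is convex, so $u_\ell$ is an injective function
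of $\sigma$. Thus $u_\ell$ determines $a-b$, after which $Z_\ell$ modulo $1$
determines $(a+b)/2$ modulo $\ell$. The map \eqref{eq:fold} is therefore a
holomorphic embedding.

For (a), observe that
\[ \cosh^2\frac{d(z,\bar w)}2=\frac{|\sin t|^2}{\sin\alpha\,\sin\beta}
\geqslant\frac{\sin^2\vartheta+\sinh^2(\Im t)}{\sin^2\vartheta}. \]
On $T_R(C_\ell)$ this gives $|\sinh(\Im t)|\leqslant\sinh(R/2)\sin\vartheta$, and so
$|\tan\arg\sin t|\leqslant\sinh(R/2)$. If $\kappa$ is small, there is then $c>0$
with $\Re\,(\sin t)^{1+\kappa}\geqslant c\,(\sin\vartheta)^{1+\kappa}$. Since also
$\Re\sin t\geqslant\sin\vartheta$, we get
\[ \ell\Im Z_\ell\geqslant\alpha-\vartheta+\sin\vartheta+cM(\sin\vartheta)^{1+\kappa}. \]
We have $\vartheta-\sin\vartheta\leqslant\vartheta^3/6$. For large $M$, the right
side is therefore at least $\alpha$ whenever $\vartheta\leqslant\pi/2$. This proves
(a) on one half of the tube, and the reflection gives the other half.

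For (b), note that $\tanh(\kappa\sigma)$ lies within $O(\kappa)$ of $[-1,1]$,
uniformly on the strip. Both $\vartheta$ and $\pi-\vartheta$ are at least $\ell m/2$,
so
\[ \Big|\frac\ell2\sinh\sigma\Big|=\frac\ell2|\cot t|
\leqslant\frac\ell{2\sin\vartheta}\leqslant\frac\pi{2m}. \]
It suffices to take $\kappa$ small, before choosing $M$, and $h_1$ large.

For (c), fix $(z_+,w_+)$ in a compact set. Then $t=\ell(z_+-w_+)/2i=\ell/(2p_+)$.
It follows that $Z_\ell=z_++O(\ell^\kappa)$, that $\frac\ell2\cot t\to p_+$, and
that $\Re\sigma\to+\infty$. So $u_\ell\to1+p_+$. The reflection gives the statement
for the other sign.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
Assume (i). Then $N$ is embedded in $\CM^2$ as a totally real surface.
Multiplication by $i$ identifies its tangent and normal bundles, so its normal Euler
number is $e=-\chi(N)$. A closed surface embedded in $\RM^4$ has $e=0$ if it is
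orientable, and satisfies Whitney's congruence $e\equiv2\chi\pmod4$ in all cases
\cite{Ma}. This gives (ii).

Conversely, let $\chi(N)=-4k$ with $N$ non-orientable. Put $R=r+2$, and take the
number $\eps$ given by Proposition~\ref{prop:corr} for the radii $r+1<R$ and the
area $8\pi k$. It is enough to find a hyperbolic metric on $N$ for which $T_R(N)$
has an $\eps$-holomorphic embedding. Let $F$ be an $\frac\eps2$-holomorphic
embedding of $T_{R+2}(S)$ as in Proposition~\ref{prop:cusp}, with its data $V$,
$W_j$ and $h_0$. Apply Proposition~\ref{prop:fold} to $R$ and $V$, and fix
\[ h\geqslant\max(h_0,\ h_1,\ 2e^{R+2}). \]
From now on only $\ell$ varies.

\smallskip

\emph{The surface.} Choose a pants decomposition of $S$. Keep its interior
Fenchel--Nielsen coordinates, and replace every cusp by a geodesic boundary
component of length $\ell$. This gives a compact oriented hyperbolic surface
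$S_\ell$. For small $\ell$, its boundary components have disjoint half-collars
$\{1<\Im z\leqslant\pi/2\ell\}/\ZM$ with the metric \eqref{eq:collar}
\cite[Chapter 4]{Bu}. We again call $\Im z$ the height. Along a path of length $d$,
the height changes by a factor of at most $e^d$.

The hexagons that make up the pants depend continuously on $\ell\geqslant0$, so
$S_\ell$ converges to $S$ smoothly on compact sets. After a choice of origin for
$\Re z$, the collar coordinates converge to the cusp coordinates. Hence there are
orientation preserving diffeomorphisms $\phi_\ell$ from the part of $S$ of height
at most $6he^{R+4}$ onto the corresponding part of $S_\ell$, under which the metrics
converge smoothly. After an isotopy tending to the identity, we may assume that
$\phi_\ell$ is the identity in the coordinate $z$ at heights at least $2$.

For each $j$, glue the two boundary components over $x_j$ by identifying points
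with the same coordinate $z$. The two half-collars then form a collar in $C_\ell$,
and their coordinates become $z_+$ and $z_-$. We obtain a closed hyperbolic surface
$N_\ell$ with $\chi(N_\ell)=-4k$. Since $S_\ell$ is connected and its orientation
flips across each glued geodesic, $N_\ell$ is non-orientable. So it is
diffeomorphic to $N$.

\smallskip

\emph{The map.} Over an oriented part of a surface, a point of the tube is a
geodesic segment from $z$ to $\bar w$. Let $\mathcal K_\ell\subset T_R(N_\ell)$
consist of the segments in $S_\ell$ that start at height at most $6h$. Let
$\mathcal N_j$ be the set $\{m>h\}\subset T_R(C_\ell)$, regarded as a subset of the
tube over the $j$-th collar. By the choice of $h$, for small $\ell$ these sets
cover $T_R(N_\ell)$, the $\mathcal N_j$ are disjoint, and the two notions of height
agree on the overlaps.

Apply $\phi_\ell^{-1}$ to a segment and straighten it, keeping its endpoints fixed.
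For small $\ell$, this identifies $\mathcal K_\ell$ with a subset of the fixed
compact set
\[ \mathcal K=\overline{T_{R+1}(S)}\cap\{\text{height}\leqslant6h\}. \]
At heights at least $h$, the identification is the identity in the coordinates
$(z_\pm,w_\pm)$. The metric and the complex structure of a tube are locally those
of the product of the surface with its conjugate. Under our identification, they
therefore converge smoothly to those of the tube of $S$. The function $\iota$
converges too, since it involves only loops of length less than $2$.

Let $\rho_1$ be a smooth function of the height, equal to $0$ up to $2h$ and to $1$
from $3h$ on. Define $F_\ell$ on $\mathcal K$ to be $F$ at heights at most $2h$, and
at greater heights by
\[ (Z,u)=(1-\rho_1)\,\big(z_\pm,\pm(1+p_\pm)\big)+\rho_1\,(Z_\ell,u_\ell) \]
in the coordinates of $W_j$. This makes sense because $Z_\ell-z_\pm$ is single
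valued. By Propositions \ref{prop:cusp}(a) and \ref{prop:fold}(c), $F_\ell$
converges smoothly to $F$ near $\mathcal K$. For small $\ell$ it is thus well
defined and embeds $\mathcal K$, and hence $\mathcal K_\ell$. On the part
$\{m\geqslant3h\}$ of $\mathcal N_j$, define $F_\ell$ to be $(Z_\ell,u_\ell)$. This
map takes values in $W_j$ by Proposition~\ref{prop:fold}(a) and (b). The two
definitions agree on the overlaps, and give a local diffeomorphism
\[ F_\ell:T_R(N_\ell)\longrightarrow\CM^2 . \]

\smallskip

\emph{Conclusion.} The map $F_\ell$ is injective at heights at most $6h$. It is
also injective at heights at least $3h$, by Proposition~\ref{prop:fold} and because
the $W_j$ are disjoint. It remains to compare a point of height greater than $6h$
with a point of height less than $3h$. The first is mapped into some $W_j$ with
$\Im Z>6h$, by Proposition~\ref{prop:fold}(a). If the second is mapped into $W_j$,
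then its image has $\Im Z<4h$. This follows from Proposition~\ref{prop:cusp}(b) at
heights at most $2h$, and from the convergence $F_\ell\to F$ at heights between $2h$
and $3h$. So $F_\ell$ is an embedding.

It is holomorphic at heights at least $3h$. On $\mathcal K_\ell$, the map, the
metric, the complex structure and $\iota$ converge to the data of the
$\frac\eps2$-holomorphic embedding $F$ on a compact set. Hence $F_\ell$ is
$\eps$-holomorphic for small $\ell$. Proposition~\ref{prop:corr} now embeds
$T_{r+1}(N_\ell)$ holomorphically in $\CM^2$. \qed

\section{The case of the ball and proof of the corollaries}\label{sec:cor}

We first recall how the tubes sit in $\CM P^2$. Let
$\langle v,v\rangle=|v_0|^2-|v_1|^2-|v_2|^2$. Formula \eqref{eq:v} gives
\[ \langle v,v\rangle+1=\frac{-8\Im z\,\Im w}{|z-w|^2}. \]
So the subset $\{\langle v,v\rangle>-1\}$ of $\mathcal Q$ has two components,
$v(T_\infty)$ and $-v(T_\infty)$. Consequently $[v]$ embeds $T_\infty$ in $\CM P^2$,
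with image $\{q\neq0,\ \langle v,v\rangle>-|q|\}$. On $T_\infty$ we have
\[ \langle v,v\rangle=1-2\tanh^2\frac{d(z,\bar w)}2 . \]
In the affine chart $v_0=1$, the boundary of $T_r$ is therefore the hypersurface
\eqref{eq:cartan} with $c=1-2\tanh^2(r/2)$. This number runs through $(-1,1)$, and
vanishes for $r=r_0$. As $q$ has no zero in the ball $\{\langle v,v\rangle>0\}$, the
map $[v]$ identifies $T_{r_0}$ with $\BM^2$, equivariantly for
$O^+(2,1)\subset U(2,1)$.

\medskip

\noindent\textit{Proof of Corollary \ref{cor:ball}.}
Take the metric $N=\HM/\Gamma$ given by Theorem~\ref{main} for $r=r_0$. The map
$(z,w,\xi)\mapsto[v(z,w):\xi]$ embeds $T_\infty\times\CM^{n-2}$ in $\CM P^n$, and
identifies $\{|\xi|^2<\langle v,v\rangle\}$ with $\BM^n$. Let $\Gamma$ act trivially
on $\xi$. Then
\[ \BM^n/\Gamma=\{|\xi|^2<\langle v,v\rangle\}\subset T_\infty(N)\times\CM^{n-2} \]
has real analytic spherical boundary, and its closure is a compact subset of
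$\overline{T_{r_0}(N)}\times\CM^{n-2}$. The product of the embedding of
Theorem~\ref{main} with the identity of $\CM^{n-2}$ maps it onto the required
domain. \qed

\medskip

\noindent\textit{Proof of Corollary \ref{cor:hom}.}
By Theorem~\ref{main}, all the models \eqref{eq:cartan} occur, over each of the
hyperbolic topological types listed. The torus and the Klein bottle \cite{Ru} have
totally real embeddings in $\CM^2$. We may take these real analytic for a flat
metric. Their complexifications embed thin flat tubes, whose boundaries are
modelled on \eqref{eq:flat} after rescaling.

Conversely, let $X=\partial\Omega$ be compact, connected, locally homogeneous and
not spherical, with $\Omega$ bounded. The domain $\Omega$ is strictly convex at a
boundary point farthest from the origin. By homogeneity and connectedness it is
strictly pseudoconvex everywhere, and $X$ has no umbilical point. Let $\bar Y$ be
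the universal cover of $\bar\Omega$, with interior $Y$ and deck group $\Gamma$. The
boundary $\partial Y$ is connected, because $\pi_1(X)\to\pi_1(\bar\Omega)$ is onto.
Give $Y$ the lift of the Cheng--Yau metric, which is invariant under all
automorphisms of $Y$.

\smallskip

\emph{A group acting on $Y$.} Nemirovski and Shafikov \cite[Theorem A.1]{NS} proved
that a local equivalence between non-spherical real analytic boundaries of strictly
pseudoconvex Stein domains extends to a biholomorphism between the universal covers
of their closures. So the CR automorphism group $\mathcal A$ of $\partial Y$ is
transitive, and it acts on $\bar Y$. In the absence of umbilical points, $\partial Y$
has a canonical coframe up to an involution \cite{Ca}. Hence $\mathcal A$ is a
3-dimensional Lie group, with stabilizers of order at most two on $\partial Y$. It
has at most two components, and it contains $\Gamma$ as a cocompact subgroup.

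If elements of $\mathcal A$ converge on $\partial Y$, they converge on its inner
side, by the maximum principle on small analytic discs. Being isometries, they then
converge on all of $Y$. So $\mathcal A$ acts on $Y$ as a Lie group of isometries. The
action is proper, because that of the cocompact subgroup $\Gamma$ is proper. Its
infinitesimal generators extend holomorphically across $\partial Y$, where they are
independent. The orbits near $\partial Y$ are thus hypersurfaces.

Let $G$ be the identity component of $\mathcal A$. The finite cover
$Y/(\Gamma\cap G)$ of $\Omega$ has exactly one end, and maps properly onto the
1-manifold $Y/G$. So $Y/G$ is a closed half-line. By the slice theorem,
$Y=G\times_H\RM^l$, where the compact group $H$ acts transitively on the unit sphere
of $\RM^l$, with finite stabilizers. As $Y$ is simply connected, the orbit
$\Sigma=G/H$ is simply connected and $H$ is connected, of dimension $l-1$. This
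excludes $l=1$ and $l=3$.

\smallskip

\emph{The singular orbit.} If $l=4$, then $\Sigma$ is a point and $G=SU(2)$. Near
this point the action is holomorphically equivalent to the linear action on
$\CM^2$.

If $l=2$, then $\Sigma$ is a surface. It is the only singular orbit, so it is
invariant under $\Gamma$ and covers a closed surface $N\subset\Omega$. This surface
cannot be a complex curve, so by homogeneity it is totally real. Then $G$ acts
effectively on $\Sigma$. Therefore $\Sigma$ has constant curvature, and $G$ is the
identity component of its isometry group. The Euler number argument in the proof of
Theorem~\ref{main} shows that either $\chi(N)=0$, or $N$ is non-orientable with
$\chi(N)$ negative and divisible by $4$. So $\Sigma$ is $\RM^2$ or $\HM$, and we
regard it as a subset of its complexification $\CM^2$ or $\mathcal Q$.

\smallskip

\emph{Identification of $Y$.} In each of the three cases, we now have a
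$G$-equivariant biholomorphism from a neighbourhood of $\Sigma$ in $Y$ to a
neighbourhood of $\Sigma$ in the model $\CM^2$ or $\mathcal Q$. The complexified Lie
algebra of $G$ spans the tangent space of $Y$ at every point, except at the fixed
point when $l=4$. Its vector fields are complete on the model. Following their
flows, we can continue the biholomorphism along every path, avoiding the fixed point
if there is one. By simple connectivity, it extends to an equivariant local
biholomorphism $\Phi$ from $Y$ to the model.

In the hyperbolic case, $\Phi(Y)\subset T_\infty$. Otherwise a 3-dimensional orbit
would be mapped into the boundary of $T_\infty$ in $\mathcal Q$, whose 3-dimensional
orbits are Levi-flat. It would project to a compact Levi-flat hypersurface in
$\CM^2$, which is impossible.

Let $\varrho$ be the function $|x|^2+|y|^2$ on $\CM^2$, the function
$(\Im x)^2+(\Im y)^2$ on $\CM^2$, or the function $\varphi$ on $T_\infty$, according
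to the case. It has no critical point off $\Sigma$, and each of its positive level
sets is a single free orbit of $G$. So $\varrho\circ\Phi$ is strictly increasing on
the half-line $Y/G$, and $\Phi$ is a biholomorphism onto a set $\{\varrho<c\}$.

Here $c$ is finite. Indeed, $Y$ is not $\CM^2$, as it carries non-constant bounded
holomorphic functions. It is not the bidisc either, as the curvature of its
K\"ahler--Einstein metric tends to that of the ball at $\partial Y$ \cite{CY}. The
case $l=4$ would make $Y$ a ball, and hence $X$ spherical
\cite[Theorem A.2]{NS}; so it does not occur. Thus $Y$ is a flat or hyperbolic tube
of finite radius.

Finally, $\Gamma$ acts on $\Sigma$ by isometries, and $\Phi$ is $\Gamma$-equivariant
along $\Sigma$, hence everywhere. So $\Omega$ is biholomorphic to a Grauert tube over
$N$. The biholomorphism extends across the real analytic strictly pseudoconvex
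boundaries, by Fefferman's theorem \cite{Fe} and the reflection principle. The
hypersurface $X$ is therefore modelled on \eqref{eq:flat} or \eqref{eq:cartan}. \qed

\end{document}
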